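# A short proof of the central limit theorem for high-level crossings of a Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmao, León, Mordecki and Mourareau proved that the number of crossings of a high level by a mixing stationary Gaussian process is asymptotically normal when its mean grows like a suitable power of the time horizon. Their proof uses Bernstein blocks, a variance asymptotic and the third-order Rice formula. We give a short proof that uses none of these: a one-step recursion compares the characteristic function of the number of upcrossings with that of a Poisson variable. The proof needs weaker hypotheses and allows the mean to diverge at any rate.

## 1. The theorem

Let $X=(X(t))_{t\in\mathbb R}$ be a centered stationary Gaussian process with $C^1$ paths. Its covariance $r$ is normalized by $r(0)=-r''(0)=1$. For $u>0$ put
$$
N_T=\#\{t\in[0,T]:X(t)=u\},\qquad \lambda=\mathbb E N_T=\frac T\pi e^{-u^2/2}.
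$$
Let $\mathcal F_a^b$ be the $\sigma$-field generated by the $X(t)$ with $a\le t\le b$. For $t\ge0$, the strong mixing coefficient is
$$
\alpha(t)=\sup\{|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|:\ A\in\mathcal F_{-\infty}^0,\ B\in\mathcal F_t^\infty\}.
$$

### Previous results

When $u\to\infty$ and $\lambda$ has a finite limit, the number of upcrossings is asymptotically Poisson (Volkonskii and Rozanov [12]; see [7] for rates). For fixed $u$, central limit theorems are due to Malevich, Cuzick, Slud, Kratz and León, and others; see the survey [6]. The case where both $u$ and $\lambda$ diverge was treated for $m$-dependent processes in Mourareau's thesis (see [4]). The best result I know for mixing processes is the following.

**Theorem A** (Dalmao, León, Mordecki, Mourareau [4, Theorem 2]). *Assume that:*

- *$(X(t_1),X(t_2),X(t_3))$ is nondegenerate whenever $t_1<t_2<t_3$;*
- *$\alpha(t)\sim t^{-\mu}$ with $\mu>4$;*
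- *$r(\tau)=1-\tau^2/2+d\tau^4+e\tau^6+o(\tau^6)$ as $\tau\to0$;*
- *$u=u_T$ is such that $\lambda\sim T^\gamma$, where $0<\gamma<1$ and $\mu\gamma>4$.*

*Then $(N_T-\lambda)/\sqrt{2\lambda}\Rightarrow\mathcal N(0,1)$ as $T\to\infty$.*

The only earlier proof I know is the original one. It first shows that $\operatorname{Var}N_T\sim2\lambda$. It then cuts $[0,T]$ into large and small blocks and applies a Lindeberg theorem for dependent variables. Its longest part bounds the third factorial moment of the crossings, through expansions of three-point Gaussian regressions near the diagonals.

More recently, Beliaev and Hegde [2] used the Chen–Stein method to prove Poisson and normal approximations in a different model, the high local maxima of the planar Bargmann–Fock field.

### What is new

Write $\theta(\tau)=r(\tau)-1+\tau^2/2$. Since $|r''|\le1$, both $\theta(\tau)$ and $\theta'(\tau)=\tau+r'(\tau)$ are nonnegative for $\tau\ge0$. We assume only Geman's condition and summable mixing:
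$$
\text{(G)}\quad\int_0^1\frac{\theta'(\tau)}{\tau^2}\,d\tau<\infty,
\qquad\qquad
\text{(M)}\quad\sum_{k\ge0}\alpha(k)<\infty .
$$

**Theorem 1.** *Assume (G) and (M). If $u\to\infty$ and $\lambda\to\infty$, at any rates, then*
$$
\frac{N_T-\lambda}{\sqrt{2\lambda}}\Rightarrow\mathcal N(0,1).
$$

**Theorem 1 contains Theorem A.** Under the hypotheses of Theorem A, (M) is clear. Also $e^{-u^2/2}\sim\pi T^{\gamma-1}\to0$, so $u\to\infty$. Finally $\theta(\tau)=O(\tau^4)$, so integration by parts gives
$$
\int_0^1\frac{\theta'(\tau)}{\tau^2}\,d\tau=\theta(1)+2\int_0^1\frac{\theta(\tau)}{\tau^3}\,d\tau<\infty .
$$

Thus any $\mu>1$ suffices. The sixth-order expansion, the three-point nondegeneracy and the power-law growth of $\lambda$ are not needed.

The main contribution is the proof, given in Section 3. It needs no large and small blocks, no moment beyond the second, no variance asymptotic and no limit theorem for dependent variables. Its inputs are the two classical tools of Section 2, both of which are also used in [4].

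## 2. Two classical tools

Let
$$
U_T=\#\{t\in(0,T]:X(t)=u,\ X'(t)>0\},\qquad p=\frac1{2\pi}e^{-u^2/2},
$$
so that $\lambda=2pT$.

**Rice's formulas of orders one and two** ([3, Chapter 10], [1, Chapter 3]). We have $\mathbb EU_T=pT$. If $|r(\tau)|<1$ for all $\tau>0$, then
$$
\mathbb E[U_T(U_T-1)]=2\int_0^T(T-\tau)K_u(\tau)\,d\tau, \tag{1}
$$
where
$$
K_u(\tau)=\mathbb E\big[X'(0)^+X'(\tau)^+\,\big|\,X(0)=X(\tau)=u\big]\,
\frac{e^{-u^2/(1+r(\tau))}}{2\pi\sqrt{1-r(\tau)^2}} .
$$
Almost surely the path is nowhere tangent to the level $u$ (Bulinskaya's lemma, see [1, Chapter 1]). Upcrossings and downcrossings therefore alternate, and
$$
|N_T-2U_T|\le1. \tag{2}
$$

**The Kolmogorov–Rozanov inequality** [5]. Let $t\ge0$, let $F\in L^2(\mathcal F_{-\infty}^a)$ be complex valued, and let $G\in L^2(\mathcal F_{a+t}^\infty)$ be real valued. Then
$$
\big|\mathbb E[F\,(G-\mathbb EG)]\big|\le2\pi\,\alpha(t)\,\|F\|_2\|G\|_2. \tag{3}
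$$
Its short standard proof is recalled in Appendix A. In particular, (M) implies that $r(t)\to0$ as $t\to\infty$.

## 3. Proof of Theorem 1

### Step 1. Two upcrossings in a bounded interval are rare

**Lemma 2.** *Assume (G) and that $r(t)\to0$ as $t\to\infty$. For each fixed $L>0$, as $u\to\infty$,*
$$
\int_0^LK_u(\tau)\,d\tau=o(p),\qquad\text{and hence}\qquad \mathbb E[U_L(U_L-1)]=o(p).
$$

*Proof.* Fix $\tau>0$ and write $r,r'$ for $r(\tau),r'(\tau)$. We have $|r|<1$. Otherwise $X(k\tau)=\pm X(0)$ for every integer $k$, contradicting the decay of the covariance. So (1) applies.

Put
$$
W=X'(0)+X'(\tau),\qquad S=X(0)+X(\tau),\qquad \Delta=X(\tau)-X(0).
$$
We have $\mathbb E[X(0)X'(\tau)]=r'=-\mathbb E[X'(0)X(\tau)]$ and $\mathbb E[X(t)X'(t)]=0$. Hence $S$ is independent of $(W,\Delta)$, and
$$
\operatorname{Var}W\le4,\qquad \operatorname{Cov}(W,\Delta)=-2r',\qquad \operatorname{Var}\Delta=2(1-r)\le\tau^2 .
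$$
The condition $X(0)=X(\tau)=u$ means $S=2u$ and $\Delta=0$. Under it $W$ is centered, whatever $u$ is, and its variance is
$$
\operatorname{Var}W-\frac{4r'^2}{\operatorname{Var}\Delta}
\le4\Big(1-\frac{r'^2}{\tau^2}\Big)
\le8\Big(1+\frac{r'}\tau\Big)=\frac{8\,\theta'(\tau)}\tau .
$$
Since $a^+b^+\le(a+b)^2/4$ for all real $a,b$, we obtain
$$
\frac{K_u(\tau)}p\le\frac{2\,\theta'(\tau)}{\tau\sqrt{1-r^2}}\,
\exp\Big(-\frac{u^2}2\cdot\frac{1-r}{1+r}\Big).
$$
The first factor is continuous on $(0,L]$. It is integrable there by (G), because $\sqrt{1-r(\tau)^2}\sim\tau$ as $\tau\to0$. The exponential is at most $1$ and tends to $0$ for each $\tau>0$. Dominated convergence gives the first claim, and (1) gives the second. ∎

### Step 2. Comparison with a Poisson variable

**Proposition 3.** *Assume (G) and (M). There is a function $\varepsilon(u)$, tending to $0$ as $u\to\infty$, such that for all integers $n\ge1$ and all real $s$,*
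$$
\Big|\,\mathbb E e^{isU_n}-\exp\big(np(e^{is}-1)\big)\Big|\le\varepsilon(u)\,np\,s^2. \tag{4}
$$

*Proof.* Let $\xi_k=U_k-U_{k-1}$. This sequence is stationary with mean $p$, and $\xi_k$ is $\mathcal F_{k-1}^k$-measurable. Put $z=e^{is}$, $w=z-1$ and $\varphi_k=\mathbb Ez^{U_k}$. Note that $|w|\le|s|$ and $\operatorname{Re}w\le0$.

For every integer $m\ge0$ we have $|z^m-1|\le m|s|$, and therefore
$$
|z^m-1-mw|=\Big|w\sum_{l=0}^{m-1}(z^l-1)\Big|\le\tfrac12\,m(m-1)s^2 .
$$
Also $|e^{pw}-1-pw|\le\frac12p^2s^2$, by Taylor's formula and $\operatorname{Re}w\le0$. Apply these two bounds in the identity $\varphi_k-e^{pw}\varphi_{k-1}=\mathbb E[z^{U_{k-1}}(z^{\xi_k}-e^{pw})]$. This gives
$$
|\varphi_k-e^{pw}\varphi_{k-1}|
\le|s|\,\big|\mathbb E[z^{U_{k-1}}(\xi_k-p)]\big|
+\tfrac12s^2\big(\mathbb E[\xi_1(\xi_1-1)]+p^2\big). \tag{5}
$$

To bound the first term on the right, telescope:
$$
z^{U_{k-1}}=1+\sum_{j=1}^{k-1}D_j,\qquad D_j=z^{U_j}-z^{U_{j-1}} .
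$$
The constant $1$ contributes nothing, since $\mathbb E\xi_k=p$. The increment $D_j$ is $\mathcal F_{-\infty}^j$-measurable, and $|D_j|\le|s|\xi_j$. We estimate its contribution in two ways, by $|\xi_k-p|\le\xi_k+p$ and by (3). This gives $|\mathbb E[D_j(\xi_k-p)]|\le|s|\,c_{k-j}$, where
$$
c_l=\min\Big\{\mathbb E[\xi_1\xi_{l+1}]+p^2,\ \ 2\pi\,\alpha(l-1)\,\mathbb E\xi_1^2\Big\}.
$$
So (5) yields
$$
|\varphi_k-e^{pw}\varphi_{k-1}|\le\varepsilon(u)\,p\,s^2,
\qquad
\varepsilon(u):=\frac{\mathbb E[\xi_1(\xi_1-1)]+p^2}{2p}+\sum_{l\ge1}\frac{c_l}p .
$$
Since $\varphi_0=1$ and $|e^{pw}|\le1$, induction on $n$ gives (4).

It remains to show that $\varepsilon(u)\to0$. Its first term tends to $0$ by Lemma 2. For each fixed $l$, the inequality $2\xi_1\xi_{l+1}\le U_{l+1}(U_{l+1}-1)$ and Lemma 2 give $c_l/p\to0$. Finally $\mathbb E\xi_1^2=p+o(p)$, so for all large $u$ we have $c_l/p\le4\pi\alpha(l-1)$ for every $l$. By (M) and dominated convergence, $\sum_l c_l/p\to0$. ∎

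### Step 3. Conclusion

Let $n=\lfloor T\rfloor$ and $\nu=np$. Then $0\le\lambda-2\nu\le2p\le1$, so $\nu\to\infty$. Fix $t\in\mathbb R$ and take $s=t/\sqrt\nu$ in (4):
$$
\Big|\,\mathbb E e^{it(U_n-\nu)/\sqrt\nu}
-\exp\Big(\nu\big(e^{it/\sqrt\nu}-1-it/\sqrt\nu\big)\Big)\Big|
\le t^2\varepsilon(u)\longrightarrow0 .
$$
The second term on the left tends to $e^{-t^2/2}$. By Lévy's continuity theorem, $(U_n-\nu)/\sqrt\nu\Rightarrow\mathcal N(0,1)$.

By (2) and $\mathbb E(U_T-U_n)\le p$,
$$
\mathbb E\big|(N_T-\lambda)-2(U_n-\nu)\big|\le1+4p\le3 .
$$
Since $\sqrt{2\lambda}\sim2\sqrt\nu\to\infty$, Theorem 1 follows. ∎

**Remark.** If instead $u\to\infty$ and $np\to\ell<\infty$, then (4) with $s$ fixed shows that $U_n$ converges to the Poisson law with mean $\ell$. One inequality thus gives both limit laws.

**Sources of the ideas.** Estimates like Lemma 2 are classical in proofs of the Poisson limit, and the use of $a^+b^+\le(a+b)^2/4$ in Rice integrals is a known device; see [1, 3]. Telescoping a function of a partial sum, so that mixing applies to each increment, is familiar from Stein [10], Tikhomirov [11] and Rio [9]. The form of (4) was suggested by Newman's inequality for associated variables [8]. The point here is that $D_j/s$ and $\xi_k$ both have $L^2$ norm $O(\sqrt p)$. Inequality (3) therefore has exactly the right order in $p$, and a qualitative estimate at each fixed lag is enough.

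## Appendix A. Proof of the Kolmogorov–Rozanov inequality

We recall the classical argument for (3). After multiplying $F$ by a constant of modulus one and taking its real part, we may assume that $F$ is real. By $L^2$ approximation, we may assume that $F$ and $G$ depend on finitely many values of $X$, at times in $(-\infty,a]$ and $[a+t,\infty)$ respectively.

By the singular value decomposition, the linear spans of these two sets of values have orthonormal bases $(x_i)$ and $(y_i)$ with $\mathbb E[x_iy_j]=\kappa_i\delta_{ij}$ and $0\le\kappa_i\le1$. Sheppard's formula for a Gaussian quadrant gives
$$
\kappa_i\le\arcsin\kappa_i=2\pi\big(\mathbb P(x_i>0,\,y_i>0)-\tfrac14\big)\le2\pi\alpha(t).
$$
If one basis is shorter, pad it with independent standard normal variables, for which $\kappa_i=0$.

The pairs $(x_i,y_i)$ are independent, and the orthonormal Hermite polynomials satisfy $\mathbb E[H_k(x_i)H_l(y_i)]=\delta_{kl}\kappa_i^k$. Expand $F$ and $G$ in products of these polynomials, with coefficients $F_{\mathbf m}$ and $G_{\mathbf m}$. By Cauchy–Schwarz,
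$$
|\operatorname{Cov}(F,G)|=\Big|\sum_{\mathbf m\ne0}F_{\mathbf m}G_{\mathbf m}\prod_i\kappa_i^{m_i}\Big|
\le\max_i\kappa_i\,\|F\|_2\|G\|_2 .\qquad∎
$$

## Appendix B. The variance

The variance asymptotic [4, Theorem 1] was not used above. It assumes no mixing, so it is of separate interest. It also follows quickly from Lemma 2.

**Proposition 4.** *Assume (G) and that $h=|r|+|r'|+|r''|$ is integrable on $(0,\infty)$. For each $t_0>0$, we have $\operatorname{Var}N_T/\lambda\to2$ as $u\to\infty$, uniformly in $T\ge t_0$.*

*Proof.* The functions $r,r',r''$ are Fourier transforms of finite complex measures, so they are uniformly continuous. Being integrable, they tend to $0$ at infinity. Choose $L$ such that $h\le1/4$ on $[L,\infty)$, and let $\tau\ge L$.

The vector $(X(0),X'(0),X(\tau),X'(\tau))$ has covariance matrix $I+A$, with operator norm $\|A\|\le h(\tau)$. For $0\le a\le1$, let $f_a$ be the centered Gaussian density with covariance $\Sigma_a=I+aA$. The eigenvalues of $\Sigma_a$ lie in $[3/4,5/4]$. Hence, with absolute constants,
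$$
|\partial_af_a(x)|
=\tfrac12\big|x^{\mathsf T}\Sigma_a^{-1}A\Sigma_a^{-1}x-\operatorname{tr}(\Sigma_a^{-1}A)\big|\,f_a(x)
\le C_1h(\tau)(1+|x|^2)e^{-2|x|^2/5}.
$$
It follows that $|f_1(x)-f_0(x)|\le C_2h(\tau)e^{-|x|^2/3}$. Take $x=(u,y_1,u,y_2)$, multiply by $y_1y_2$ and integrate over $y_1,y_2>0$. This gives
$$
|K_u(\tau)-p^2|\le C_3\,h(\tau)\,e^{-2u^2/3}\qquad(\tau\ge L).
$$
Together with Lemma 2, this shows that $\int_0^\infty|K_u(\tau)-p^2|\,d\tau=o(p)$. By (1), uniformly in $T>0$,
$$
\operatorname{Var}U_T=pT+2\int_0^T(T-\tau)\big(K_u(\tau)-p^2\big)\,d\tau=pT\,(1+o(1)).
$$
Finally, $N_T-2U_T=\mathbf 1_{\{X(0)>u\}}-\mathbf 1_{\{X(T)>u\}}$ almost surely. The second moment of this difference is at most $2\,\mathbb P(X(0)>u)=o(p)$. The triangle inequality in $L^2$ now gives $\operatorname{Var}N_T\sim4pT=2\lambda$, uniformly in $T\ge t_0$. ∎
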